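\documentclass[12pt]{amsart}
\usepackage[left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{A special case of the Main Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\br{\mathbf{r}}
\newcommand\bs{\mathbf{s}}
\newcommand\tbtmat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dimension formulas for rational weights between $0$ and $2$]{Dimension formulas for modular form spaces of rational weights between $0$ and $2$ at all levels}
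\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be the multiplier system of an eta-quotient with rational exponents. Zhu computed $\dim M_k(\Gamma_0(N),\chi)$ under a hypothesis which, for each $k<2$, can hold at only finitely many levels. We compute this dimension for every $N$ and every $\chi$ when $k<\frac1{34}$ or $k\geq2-\frac1{34}$. The reason is that every form of weight less than $\frac1{34}$ with such a multiplier system is a multiple of an eta-quotient. The constant improves to $\frac1{13}$ for odd levels, and to $\frac14$ for prime levels, where it is optimal. For every rational weight $k\neq1$ between $0$ and $2$ we also obtain the dimension for almost all levels and multiplier systems.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Dimension formulas}
Let $N\geq1$ and $t$ be integers, and let $\br=(r_n)_{n\mid N}$ be a vector of rational numbers. Set
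\[
\eta^{\br}(\tau)=\prod_{n\mid N}\eta(n\tau)^{r_n},\qquad k=\frac12\sum_{n\mid N}r_n+2t,\qquad x_c(\br)=\sum_{n\mid N}\frac{N}{(N,c^2)}\frac{(n,c)^2}{n}r_n\quad(c\mid N).
\]
The order of $\eta^\br$ at a cusp $a/c$ of $X_0(N)$ is $x_c(\br)/24$. We write $\chi_\br$ for the multiplier system of $\eta^\br$, and $M(\br,t)$, $S(\br,t)$ for $M_k(\Gamma_0(N),\chi_\br)$, $S_k(\Gamma_0(N),\chi_\br)$. Let $m$ be the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\Z)$, let $\varepsilon_2,\varepsilon_3$ count its elliptic points of periods $2,3$, and abbreviate $\phi(\gcd(c,N/c))$ to $\phi_c$.

Following the method of Petersson \cite{Pet38}, Zhu \cite[Theorem 4.2]{Zhu24} proved that $\dim M(\br,t)$ equals
\begin{equation}\label{eq:R}
R(\br,t)=\frac{k-1}{12}m+\left(\frac14-\left\{\frac t2\right\}\right)\varepsilon_2+\left(\frac13-\left\{-\frac t3\right\}\right)\varepsilon_3+\sum_{c\mid N}\phi_c\left(\frac12-\left\{\frac{x_c(\br)}{24}\right\}\right),
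\end{equation}
provided that either $t\geq1$ and $\sum_c\phi_c([x_c(\br)/24]+1)>0$, or $t=0$ and
\[
k>2-\frac{6\varepsilon_2+8\varepsilon_3}{m}-\frac{12}m\sum_{c\mid N}\phi_c\left(1-\left\{\frac{x_c(\br)}{24}\right\}\right).
\]
Since $\varepsilon_2,\varepsilon_3\leq\sum_c\phi_c\leq m/\sqrt N$, either hypothesis forces $k>2-26/\sqrt N$. So for a fixed $k<2$ that theorem applies to finitely many levels.

For $0<k<2$, the classical results concern forms on congruence subgroups, for instance those of Serre and Stark \cite{SS77} and of Cohen and Oesterl\'e \cite{CO77} in weights $1/2$ and $3/2$. They do not cover general fractional exponents. Our aim is to treat all exponents, in a range of weights that does not shrink with $N$.

Let $\nu(\br,t)$ be the number of \emph{integral} vectors $\bs=(s_n)_{n\mid N}$ such that
\begin{equation}\label{eq:newman}
\sum_{n\mid N}s_n=4t,\qquad \sum_{n\mid N}ns_n\equiv\sum_{n\mid N}\frac Nns_n\equiv0\pmod{24},\qquad \prod_{n\mid N}n^{s_n}\in\Q^{\times2},
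\end{equation}
and $x_c(\br+\bs)\geq0$ for all $c\mid N$. Define $\nu^0(\br,t)$ in the same way with $x_c(\br+\bs)>0$. Both numbers count lattice points in an explicit simplex. Put
\[
\kappa_N=\begin{cases}1/4&\text{if $N$ is prime},\\ 1/13&\text{if $N$ is odd and not prime},\\ 1/34&\text{otherwise}.\end{cases}
\]

\begin{thm*}
For all $N$, $\br$ and $t$ we have
\begin{align}
\dim M(\br,t)&=\nu(\br,t)\leq1&&\text{if }k<\kappa_N,\label{eq:low}\\
\dim M(\br,t)&=R(\br,t)+\nu^0(-\br,1-t)&&\text{if }k\geq2-\kappa_N.\label{eq:high}
\end{align}
\end{thm*}

In the full statement, Theorem \ref{thm:main}, $\kappa_N$ is replaced by an explicit threshold that depends on the multiplier system and can be arbitrarily close to $1$.

\subsection{An application, and optimality}
For every rational $k\in(0,2)$ other than $1$, the main theorem gives the dimension for almost all levels and almost all multiplier systems (Corollary \ref{coro:generic}).

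For prime levels both ranges are best possible, endpoints included. At level $31$, the formula in \eqref{eq:low} has a counterexample in every rational weight $k\geq1/4$, and the one in \eqref{eq:high} in every rational weight $k<7/4$. For composite levels we do not determine the best constants, but we show that neither $1/13$ nor $1/34$ can be raised above $1/7$.

\subsection{Related work, structure of the paper, and notations}
Section \ref{sec:prelim} reduces the problem to showing that forms of small weight do not vanish on the upper half plane $\uhp$.

Section \ref{sec:all} proves this for all levels. The idea of playing a Hecke relation against a gonality bound, and the use of isogeny volcanoes to analyse the resulting identity of divisors, come from Derickx, Kamienny, Stein and Stoll \cite{DKSS23} and Derickx and Stoll \cite{DS25}. Their argument uses a prime $\ell\nmid N$. Here it would give a range of length about $1/\ell$, which is not uniform in $N$. The new ingredient is a descent on the Bruhat--Tits tree, which works at $2$ whatever power of $2$ divides $N$.

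Section \ref{sec:bad} uses the reduction of the modular curve at a prime dividing $N$. This method goes back to Ogg \cite{Ogg78}; see also Ahlgren, Masri and Rouse \cite{AMR09} and Baker's specialization lemma \cite{Bak08}. Section \ref{sec:odd} treats odd and prime levels. It builds on Ogg's count of supersingular points in characteristic $2$ \cite{Ogg74} and on Lewittes' way of counting points outside the poles of a function \cite{Lew90}. Section \ref{sec:main} contains the main theorem, and the last three sections contain the application, the examples and some questions.

We write $q=e^{2\pi i\tau}$, and $[x]$, $\{x\}$, $\|x\|$ for the integer part, the fractional part and the distance to the nearest integer. Eta-quotients may have rational exponents. Divisors of forms are the $\Q$-valued divisors of \cite[Section 3]{Zhu24}. For a subgroup $G$ of finite index in $\mathrm{SL}_2(\Z)$ put $\delta(G)=[\mathrm{PSL}_2(\Z):\overline G]/12$. The \emph{valence formula} \cite[Theorem 3.2]{Zhu24} states that a nonzero meromorphic form of weight $k$ on $G$ has a divisor of degree $k\delta(G)$.

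\section{Modular forms of rational weight and eta-quotients}\label{sec:prelim}
The elements of $M(\br,t)$ are the functions $f=\eta^\br g$ of nonnegative order at all cusps, where $g$ is a weakly holomorphic form of weight $2t$ and trivial character on $\Gamma_0(N)$. For $S(\br,t)$ the orders must be positive. Set $f_0=\eta^\br(E_6/E_4)^t$ and $D=[\dv f_0]$, where $E_4,E_6$ are the usual Eisenstein series. By \cite[Lemma 4.1 and Proposition 3.4]{Zhu24}, the valence formula, and the formula for the genus $g_N$ of $X_0(N)$,
\begin{equation}\label{eq:LD}
M(\br,t)=f_0\cdot\mathscr L(D),\qquad \deg D+1-g_N=R(\br,t).
\end{equation}
Here $\mathscr L(D)$ is the Riemann--Roch space, and no hypothesis on $\br$ or $t$ is needed.

\begin{lemm}\label{lemm:dual}
We have $\dim M(\br,t)=R(\br,t)+\dim S(-\br,1-t)$.
\end{lemm}
\begin{proof}
By \eqref{eq:LD} and the Riemann--Roch theorem, it suffices to identify $S(-\br,1-t)$ with the space of differentials $\xi=F(\tau)\,d\tau$ such that $\dv\xi\geq D$. At a point $x$ of period $e$, with $e=\infty$ at a cusp,
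\[
\dv_x(F/f_0)=\bigl(\dv_x\xi-D(x)\bigr)+\bigl(1-1/e-\{\dv_xf_0\}\bigr).
\]
The first term is an integer. The second lies in $(0,1]$ at cusps and in $[0,1)$ elsewhere. Hence $\dv\xi\geq D$ if and only if $F/f_0\in S(-\br,1-t)$.
\end{proof}

We shall use the criterion of Gordon, Hughes and Newman \cite[Theorem 1.64]{Ono04}. If $\bs$ is integral, $w=\frac12\sum s_n\in\Z$, and the two congruences in \eqref{eq:newman} hold, then $\eta^\bs$ transforms under $\Gamma_0(N)$ with weight $w$ and character $d\mapsto\bigl(\frac{(-1)^w\prod n^{s_n}}{d}\bigr)$. We also use that a weakly holomorphic form of even weight on $\Gamma_0(N)$ with rational coefficients has bounded denominators. This follows from \cite[Theorem 3.52]{Shi71} after multiplication by a power of $\eta^{24}$.

\begin{lemm}\label{lemm:count}
The spaces $M(\br,t)$ and $S(\br,t)$ contain exactly $\nu(\br,t)$ and $\nu^0(\br,t)$ eta-quotients of level $N$, respectively. These numbers are finite.
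\end{lemm}
\begin{proof}
We must show, for rational $\bs$, that $\eta^\bs$ has weight $2t$ and trivial character if and only if $\bs$ is integral and satisfies \eqref{eq:newman}. Sufficiency is the criterion above.

Conversely, if $\eta^\bs$ has weight $2t$ and trivial character, then $P=\prod_{n\mid N}\prod_{j\geq1}(1-q^{nj})^{s_n}$ has bounded denominators. A power of $P$ lies in $1+q\Z[[q]]$, so $P$ does too, by Gauss's lemma. Hence the exponent $\sum_{n\mid(j,N)}s_n$ of $1-q^j$ in $P$ is an integer for every $j$, and $\bs$ is integral. The congruences express that the orders at $\infty$ and $0$ are integers. The criterion then shows that $\prod n^{s_n}$ is a square.

Finally, the linear map $\br\mapsto(x_c(\br))_{c\mid N}$ is invertible \cite[Proposition 5.1]{Zhu24}, and $\sum_c\phi_cx_c(\br+\bs)=2mk$. So the vectors $\bs$ that we count lie in a bounded set.
\end{proof}

Call $f=\eta^\br g$ \emph{rational} if $g\in\Q((q))$, that is, if $f/f_0\in\Q(X_0(N))$. For each $c\mid N$, the cusps $a/c$ form a single Galois orbit \cite{Ogg73}. Thus $D$ is defined over $\Q$, and $M(\br,t)$ has a basis of rational elements.

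The order of a rational $f\neq0$ at $a/c$ depends only on $c$. So there is a unique eta-quotient $u$ of level $N$ with the same orders as $f$ at all cusps. We put
\begin{equation}\label{eq:star}
f^*=f/u.
\end{equation}
By the valence formula the weight of $f^*$ lies in $[0,k]$. It is $0$ exactly when $f$ has no zero in $\uhp$, and then $f^*$ is constant.

\begin{lemm}\label{lemm:reduce}
If no nonzero rational element of $M(\br,t)$ has a zero in $\uhp$, then $\dim M(\br,t)=\nu(\br,t)\leq1$.
\end{lemm}
\begin{proof}
Every rational element is a multiple of one of the finitely many eta-quotients in $M(\br,t)$. Two independent rational elements would give infinitely many pairwise nonproportional ones. Hence the space is zero or is spanned by one eta-quotient. Since distinct eta-quotients are not proportional, Lemma \ref{lemm:count} completes the proof.
\end{proof}

For a function $f$ on $\uhp$ set $f^\sharp(\tau)=f(2\tau)f(\frac\tau2)f(\frac{\tau+1}2)$. The product expansion of $\eta$ gives $\eta^\sharp=e^{2\pi i/48}\eta^3$. Consequently
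\begin{equation}\label{eq:etahecke}
u^\sharp/u^3\text{ is constant for every eta-quotient $u$ of odd level.}
\end{equation}

\begin{lemm}\label{lemm:max}
Let $f\neq0$ be holomorphic on $\uhp$, and suppose that a power of $f$ is a modular form on a congruence subgroup. If $f^\sharp/f^3$ is constant, then $f$ has no zero in $\uhp$.
\end{lemm}
\begin{proof}
The function $\tau\mapsto\ord_\tau f$ takes finitely many values. Its value at $\tau$ is the mean of its values at $2\tau$, $\frac\tau2$ and $\frac{\tau+1}2$. If it is maximal at $\tau$, it is therefore maximal at $2^j\tau$ for all $j\geq0$. But $f$ has no zeros of large imaginary part, so the maximum is $0$.
\end{proof}

\section{Forms of small weight and arbitrary level}\label{sec:all}
Let $\mathcal F$ be the group, modulo $\C^\times$, of nonzero meromorphic functions on $\uhp$ of which some positive power is a meromorphic modular form of even weight on a congruence subgroup. \emph{In this section we write $\mathcal F$ additively.} It is torsion-free, and each $\varphi\in\mathcal F$ has a rational weight $w$. The group $\mathrm{GL}_2^+(\Q)$ acts on the right by $\varphi|\tbtmat abcd=(c\tau+d)^{-w}\varphi(\frac{a\tau+b}{c\tau+d})$, the choice of branch being immaterial.

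Let $\mathcal F^0$ be the subgroup of elements of order $0$ at all cusps, and $\mathcal K$ the subgroup of modular functions on congruence subgroups. Both are stable under $\mathrm{GL}_2^+(\Q)$. The symbol $\equiv$ means equality in $\mathcal F/\mathcal K$.

\begin{lemm}\label{lemm:gap}
Let $\varphi_1,\varphi_2\in\mathcal F^0$ be holomorphic and of weight $w\leq4/34$. If $\varphi_1\equiv\varphi_2$, then $\varphi_1=\varphi_2$.
\end{lemm}
\begin{proof}
By Abramovich's theorem \cite{Abr96} and the Kim--Sarnak bound $\lambda_1\geq975/4096$ \cite[Appendix 2]{Kim03}, a nonconstant modular function on a congruence subgroup $G$ has degree at least
\[
\frac{975}{4096}\cdot\frac{[\mathrm{PSL}_2(\Z):\overline G]}{24}=\frac{975}{8192}\,\delta(G).
\]
For $G$ small enough, the ratio of $\varphi_1$ to $\varphi_2$ is a modular function on $G$, of degree at most $w\delta(G)$ by the valence formula. As $4/34<975/8192$, it is constant.
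\end{proof}

Fix an odd integer $N_1\geq1$. Let $\Gamma$ be the group of matrices in $\mathrm{GL}_2(\Z[1/2])$ with positive determinant and lower left entry in $N_1\Z[1/2]$. It acts on the right on the $3$-regular tree whose vertices are the homothety classes of lattices in $\Q_2^2$. We write $x\sim y$ for adjacent vertices. Paths are always without backtracking.

Let $o_i$ be the class of $\Z_2^2\tbtmat{2^i}001$. The neighbours of $o_0$ are its translates by $\tbtmat2001$, $\tbtmat1002$ and $\tbtmat1102$. The group $\Gamma$ is transitive on vertices, and $\Gamma_0(N_1)$ surjects onto $\mathrm{SL}_2(\Z/2^a\Z)$. Hence $\Gamma$ is transitive on paths of length $a$. The stabilizer of $(o_0,\dots,o_a)$ is $\Gamma_0(2^aN_1)$ up to scalars. We may thus identify an element $f\in\mathcal F$ fixed by $\Gamma_0(2^aN_1)$ with the equivariant function on paths of length $a$ given by
\[
f(o_0\gamma,\dots,o_a\gamma)=f|\gamma\qquad(\gamma\in\Gamma).
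\]

\begin{deff}
Consider $\Gamma$-equivariant functions with values in $\mathcal F$ or in $\mathcal F/\mathcal K$. Such a function $u$ on vertices is \emph{harmonic} if $\sum_{x\sim y}u(x)=3u(y)$ for all $y$. Such a function $W$ on oriented edges is a \emph{flow} if $W(y,x)=-W(x,y)$ and $\sum_{x\sim y}W(x,y)=0$ for all $y$.
\end{deff}

By \eqref{eq:etahecke}, every eta-quotient of level $N_1$ is harmonic. If $u$ is harmonic, then $(x,y)\mapsto u(x)-u(y)$ is a flow.

\begin{lemm}\label{lemm:flow}
Let $V$ be an $\mathcal F$-valued flow and let $\tau\in\uhp$. Then every vertex $y$ has a neighbour $x$ with $\ord_\tau V(x,y)=0$.
\end{lemm}
\begin{proof}
To a vertex $x=o_0\gamma$ attach the lattice $\Lambda_x=\Z^2\gamma\binom\tau1\subset\C$. It is defined up to powers of $2$ and is homothetic to $\Z\gamma\tau+\Z$. The neighbours of $x$ correspond to the three sublattices of index $2$.

Call an edge \emph{active} if $V$ has nonzero order at $\tau$ on it. The function $V(o_0,o_1)$ has finitely many zeros and poles modulo $\mathrm{SL}_2(\Z)$. So only finitely many homothety classes of complex lattices occur at the endpoints of active edges. Since $V$ is a flow, an active edge $(y,x)$ extends to an infinite path $y,x,\dots$ of active edges. It therefore suffices to find $x\sim y$ such that every infinite path $y,x,\dots$ carries infinitely many classes.

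Suppose that $\Lambda_y$ has no complex multiplication. Distinct vertices are represented by nested lattices with nontrivial cyclic quotient, and these cannot be homothetic. So any $x$ will do.

Otherwise each of the lattices $\Lambda$ is an invertible module over a quadratic order $\mathcal O$, and $\Lambda/2\Lambda\cong\mathcal O/2\mathcal O$. A line in $\mathcal O/2\mathcal O$ spanned by a unit gives a sublattice whose order is $\Z+2\mathcal O$, of twice the conductor. There is always at least one such line. If the conductor is even there are two, because then $\mathcal O/2\mathcal O\cong\F_2[\epsilon]/(\epsilon^2)$. Choose $x$ so that the conductor doubles from $y$ to $x$. By induction it doubles at every step of every path $y,x,\dots$, as required.
\end{proof}

The following descent is the key step.

\begin{prop}\label{prop:descent}
Let $a\geq0$, and let $f\in\mathcal F^0$ be holomorphic, fixed by $\Gamma_0(2^aN_1)$, and of weight $w\leq1/34$. Suppose that
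\begin{equation}\label{eq:shape}
f(x_0,\dots,x_a)\equiv u(x_a)+\sum_{0\leq i<a}W_i(x_i,x_{i+1})
\end{equation}
for all paths, where $u$ is harmonic and the $W_i$ are flows, all with values in $\mathcal F/\mathcal K$. Then $w=0$.
\end{prop}
\begin{proof}
We use induction on $a$. If $a=0$, then $\sum_{x\sim y}f(x)\equiv3f(y)$, and Lemma \ref{lemm:gap} makes this an equality. By Lemma \ref{lemm:max}, $f$ has no zeros, so $w=0$. Now let $a\geq1$.

\emph{Step 1: differences.} Let $x,x'$ be distinct neighbours of a vertex $y$. Choose a path $Q$ of length $a-1$ that starts at $y$ and avoids $x$ and $x'$, and put
\begin{equation}\label{eq:h}
h_y(x,x')=f(x,Q)-f(x',Q)\equiv W_0(x,y)-W_0(x',y).
\end{equation}
By Lemma \ref{lemm:gap}, a sum of at most four differences of values of $f$ vanishes as soon as it is $\equiv0$. Applied to two differences, this shows that $h_y(x,x')$ is independent of $Q$. Thus $h$ is equivariant and antisymmetric. Applied to three differences, with $x''$ the third neighbour of $y$, it gives
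\begin{equation}\label{eq:cocycle}
h_y(x,x')+h_y(x',x'')+h_y(x'',x)=0.
\end{equation}

\emph{Step 2: an $\mathcal F^0$-valued flow.} Put $V(x,y)=h_y(x,x')+h_y(x,x'')$. Antisymmetry of $h$ gives $\sum_{x\sim y}V(x,y)=0$. Since $W_0$ is a flow, \eqref{eq:h} gives $V(x,y)\equiv3W_0(x,y)$. So $V(x,y)+V(y,x)$ is a sum of four differences and is $\equiv0$, and hence it vanishes. Therefore $V$ is a flow. By \eqref{eq:cocycle},
\begin{equation}\label{eq:three}
V(x,y)-V(x',y)=3h_y(x,x').
\end{equation}

\emph{Step 3: a cube root.} Fix $\tau$ and $y$. By Lemma \ref{lemm:flow}, the three integers $\ord_\tau V(x,y)$ with $x\sim y$ are $e,-e,0$ for some $e$. By \eqref{eq:three} they are congruent modulo $3$, so $3\mid e$. As $\uhp$ is simply connected, $V(x,y)=3W(x,y)$ for a unique $W(x,y)\in\mathcal F^0$, of weight $0$. Since $\mathcal F$ is torsion-free, $W$ is a flow and
\begin{equation}\label{eq:hW}
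h_y(x,x')=W(x,y)-W(x',y).
\end{equation}

\emph{Step 4: lowering the level.} For a path $Q$ of length $a-1$ starting at $y$, set
\[
f'(Q)=f(x,Q)-W(x,y),
\]
where $x$ is a neighbour of $y$ not on $Q$. By \eqref{eq:h} and \eqref{eq:hW} this is independent of $x$. So $f'$ is an element of $\mathcal F^0$ of weight $w$, fixed by $\Gamma_0(2^{a-1}N_1)$. There are at least two choices of $x$. For each $\tau$, Step 3 shows that at most one of them has $\ord_\tau W(x,y)>0$. Hence $f'$ is holomorphic.

It remains to check \eqref{eq:shape} for $f'$. By \eqref{eq:h} and \eqref{eq:hW}, the class $z(y)=W_0(x,y)-W(x,y)\in\mathcal F/\mathcal K$ is independent of $x\sim y$. The flow relations give $3z(y)=0$ and $z(x)=-z(y)$ for $x\sim y$. In particular $z$ is harmonic, and
\[
f'(x_1,\dots,x_a)\equiv\bigl(u+(-1)^{a-1}z\bigr)(x_a)+\sum_{1\leq i<a}W_i(x_i,x_{i+1}).
\]
The induction hypothesis yields $w=0$.
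\end{proof}

\begin{prop}\label{prop:all}
Let $N$ be arbitrary and $k\leq1/34$. Then no nonzero rational $f\in M(\br,t)$ has a zero in $\uhp$.
\end{prop}
\begin{proof}
Write $N=2^aN_1$ with $N_1$ odd, and $f=\eta^\br g$. Since $\eta^4$ is a form of weight $2$ on $\Gamma(6)$, the function $g/\eta^{4t}$ lies in $\mathcal K$. So the form $f^*$ of \eqref{eq:star} is congruent to an eta-quotient of level $N$. Grouping the factors $\eta(n\tau)$ by the power of $2$ in $n$, we get
\[
f^*(x_0,\dots,x_a)\equiv\sum_{i=0}^au_i(x_i)=U_a(x_a)+\sum_{0\leq i<a}\bigl(U_i(x_i)-U_i(x_{i+1})\bigr),
\]
where the $u_i$ are eta-quotients of level $N_1$ and $U_i=u_0+\dots+u_i$. This has the shape \eqref{eq:shape}. Hence $f^*$ has weight $0$, and $f$ has no zero in $\uhp$.
\end{proof}

\section{Reduction at a prime dividing the level}\label{sec:bad}
From now on we return to multiplicative notation. For a prime $p\parallel N$ put
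\[
\beta_p=\frac12\sum_{p\mid n\mid N}r_n,\qquad \rho_p(\br,t)=\frac{2(p-1)}{p+1}\left\|\frac k2-\beta_p\right\|.
\]

\begin{prop}\label{prop:bad}
If $p\parallel N$ and $M(\br,t)\neq0$, then there is an integer $j$ such that
\begin{equation}\label{eq:interval}
-k\leq(p-1)(\beta_p+j)\leq pk.
\end{equation}
Equivalently, $k\geq\rho_p(\br,t)$.
\end{prop}
\begin{proof}
Choose a multiple $L\geq5$ of $N/p$ that is prime to $p$, and put $\delta=\delta(\Gamma_1(L))$. We use the following facts from \cite{DR73} and \cite[Chapters 12 and 13]{KM85}.
\begin{itemize}
\item The modular curve of $\Gamma_0(p)\cap\Gamma_1(L)$ has a regular proper model over $\Z_p$ with reduced special fibre $C_\infty+C_0$. The two components cross transversally at the $(p-1)\delta$ supersingular points.
\item The Hodge bundle $\omega$ has degree $\delta$ on $C_\infty$ and degree $p\delta$ on $C_0$.
\item The cusps $a/c$ with $p\mid c$ specialize to $C_\infty$ and the others to $C_0$, away from the crossings. Each of the two sets maps bijectively to the cusps of $X_1(L)$, with ramification index $1$ and $p$ respectively.
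\end{itemize}
For $p\nmid n$, the orders of $\eta(n\tau)$ at these two sets of cusps therefore add up to $\delta/2$ and $p\delta/2$. Replacing $n$ by $pn$ multiplies $(n,c)^2/n$ by $p$ on the first set and by $1/p$ on the second. So for $\eta^\br$ the two totals are $(\alpha+p\beta_p)\delta$ and $(p\alpha+\beta_p)\delta$, where $\alpha=k-2t-\beta_p$.

Take a nonzero rational element $\eta^\br g$ of $M(\br,t)$. Then $g$ is a rational section of $\omega^{2t}$ on the model. Write its divisor as $Z+\mu_\infty C_\infty+\mu_0C_0$ with $Z$ horizontal, and put $j=\mu_\infty-\mu_0\in\Z$. Since $\eta^\br g$ is holomorphic,
\[
Z\cdot C_\infty\geq-(\alpha+p\beta_p)\delta,\qquad Z\cdot C_0\geq-(p\alpha+\beta_p)\delta.
\]
On the other hand $C_\infty^2=C_0^2=-C_\infty\cdot C_0=-(p-1)\delta$, so
\[
2t\delta=Z\cdot C_\infty-j(p-1)\delta,\qquad 2tp\delta=Z\cdot C_0+j(p-1)\delta.
\]
Together these give \eqref{eq:interval}, which can be rewritten as $|\beta_p+j-\frac k2|\leq\frac{p+1}{2(p-1)}k$.
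\end{proof}

\section{Odd levels and prime levels}\label{sec:odd}
Let $L\geq5$ be odd and put $\delta=\delta(\Gamma_1(L))$. The curve $X_1(L)$ has no elliptic points. It has a smooth proper model over $\Z_2$ in which $q$ is a parameter along the cusp $\infty$. We recall three facts about its special fibre; see \cite[Chapters 10 and 12]{KM85} and \cite{Ogg74}.
\begin{enumerate}
\item[(i)] The Hasse invariant $A$ has weight $1$ and $q$-expansion $1$. Its zeros are simple and are the supersingular points, so there are $\delta$ of these. The differential $dq/q$ corresponds to $A^2$ under the Kodaira--Spencer isomorphism, so it vanishes at each of them.
\item[(ii)] The supersingular points map to $\F_4$-rational points of $X_0(L)$. Indeed, the Frobenius of $y^2+y=x^3$ over $\F_4$ is $-2$, and it preserves all subgroups of odd order.
\item[(iii)] Suppose that the $q$-expansion of $H\in\Q(X_0(L))$ is a quotient of two series in $\Z((q))$ that are nonzero modulo $2$. Then $H$ has a nonzero reduction $\bar H\in\F_2(X_0(L))$. On $X_1(L)$, the divisor of $\bar H$ is the specialization of that of $H$.
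\end{enumerate}
By (ii), $\bar H^4-\bar H$ vanishes at every supersingular point that is not a pole of $\bar H$. All degrees below are computed on $X_1(L)$.

\begin{prop}\label{prop:odd}
Let $N$ be odd. If a nonzero rational $f\in M(\br,t)$ has a zero in $\uhp$, then $k\geq1/13$.
\end{prop}
\begin{proof}
Write $f=\eta^\br g$, scaled so that $g\in\Z((q))$ is nonzero modulo $2$. Right multiplication by $\Gamma_0(N)$ permutes the three cosets that define the Hecke operator $T_2$. Hence $g^\sharp\in\Z((q))$ is a weakly holomorphic form of weight $6t$ on $\Gamma_0(N)$. By \eqref{eq:etahecke}, $g^\sharp/g^3$ is a constant multiple of $f^\sharp/f^3$, and by Lemma \ref{lemm:max} it is not constant.

Pick an index at which $g^3$ has an odd coefficient. Choose $c\in\Q$ so that the coefficient of $g^\sharp-cg^3$ at this index is zero. Then choose $c'\in\Q$ so that $c'(g^\sharp-cg^3)$ is integral and nonzero modulo $2$. The function $H=c'(g^\sharp-cg^3)/g^3$ has nonconstant reduction, and $\dv H\geq-3\dv f$.

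Take $L=5N$. The effective divisor $\dv f$ has degree $k\delta$ and is integral away from the cusps. By (iii), $\bar H$ has degree at most $3k\delta$ and has at most $k\delta$ distinct noncuspidal poles. The nonzero function $\bar H^4-\bar H$ thus has at most $12k\delta$ zeros. Counting the supersingular points gives $\delta\leq12k\delta+k\delta$.
\end{proof}

\begin{prop}\label{prop:prime}
Let $N=p$ be prime. If a nonzero rational $f\in M(\br,t)$ has a zero in $\uhp$, then $k\geq1/4$.
\end{prop}
\begin{proof}
A zero in $\uhp$ contributes at least $1/3$ to the degree $k(p+1)/12$ of $\dv f$ on $X_0(p)$. This settles $p\leq3$, so let $p\geq5$. With $j$ as in Proposition \ref{prop:bad}, put
\[
u=\eta(\tau)^{r_1+4t-2j}\eta(p\tau)^{r_p+2j}.
\]
Its weight is $k$, and \eqref{eq:interval} says precisely that it is holomorphic at both cusps. If $f=\eta^\br g$, then
\[
G=f/u=gv,\qquad v=\eta(\tau)^{2j-4t}\eta(p\tau)^{-2j}.
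\]
The function $G$ is not constant. The exponents in its $q$-expansion lie in $\lambda+\Z$, where $\lambda=(2j(1-p)-4t)/24\in\frac16\Z$.

We may assume that $G$ is nonzero and has no constant term. This is automatic if $\lambda\notin\Z$. If $\lambda\in\Z$, then $v$ satisfies both congruences in \eqref{eq:newman}, because $p^2\equiv1\pmod{24}$. So $u$ is a rational element of $M(\br,t)$, and we subtract a rational multiple of $u$ from $f$. After scaling, we may also assume that the coefficients of $G$ are integers, not all even.

Now take $L=9p$ and
\[
H=G(3\tau)^2=g(3\tau)^2\eta(3\tau)^{4j-8t}\eta(3p\tau)^{-4j}.
\]
At level $9p$ the two sums in the Gordon--Hughes--Newman criterion are $12j(1-p)-24t$ and $12j(p-1)-24pt$. Both are divisible by $24$, so $H\in\Q(X_0(L))$. The reduction $\bar H$ has the $q$-expansion of $G(6\tau)$ modulo $2$, so it is not constant. Since $H=f(3\tau)^2/u(3\tau)^2$, fact (iii) shows that $\bar H$ has degree at most $2k\delta$ and has poles only at cusps.

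We have $H=q^{6\lambda}P^2$ with $P\in\Z((q))$, whence
\[
d(\bar H^4-\bar H)=d\bar H=(6\lambda)\,\bar H\,\frac{dq}q .
\]
By (i) and (ii), both $\bar H^4-\bar H$ and its differential vanish at all $\delta$ supersingular points. These zeros are therefore at least double, and $2\delta\leq4\deg\bar H\leq8k\delta$.
\end{proof}

\section{The main theorem: Dimension formulas for weights between $0$ and $2$}\label{sec:main}
\begin{thm}\label{thm:main}
Let $N\geq1$ and $t$ be integers, let $\br=(r_n)_{n\mid N}$ be rational, and set $k=\frac12\sum_nr_n+2t$. Let $\kappa=\kappa(\br,t)$ be the largest of $\kappa_N$ and the numbers
\[
\rho_p(\br,t)=\frac{2(p-1)}{p+1}\,\Bigl\|\frac12\Bigl(k-\sum_{p\mid n\mid N}r_n\Bigr)\Bigr\|\qquad(p\text{ prime},\ p\parallel N).
\]
\begin{enumerate}
\item[(a)] If $k<\kappa$, then $\dim M_k(\Gamma_0(N),\chi_\br)=\nu(\br,t)\leq1$.
\item[(b)] If $k\leq\kappa$, then $\dim S_k(\Gamma_0(N),\chi_\br)=\nu^0(\br,t)\leq1$.
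\item[(c)] If $k\geq2-\kappa$, then $\dim M_k(\Gamma_0(N),\chi_\br)=R(\br,t)+\nu^0(-\br,1-t)$, and the last term is $0$ or $1$.
\end{enumerate}
In \textup{(a)} and \textup{(b)}, a nonzero space is spanned by an eta-quotient.
\end{thm}
\begin{proof}
(a) If $k<\rho_p(\br,t)$ for some $p$, the space is zero by Proposition \ref{prop:bad}. If $k<\kappa_N$, one of Propositions \ref{prop:all}, \ref{prop:odd} and \ref{prop:prime} applies. In either case the hypothesis of Lemma \ref{lemm:reduce} holds.

(b) For rational $\epsilon>0$, obtain $\br_\epsilon$ from $\br$ by replacing $r_1$ with $r_1-2\epsilon$. At a given cusp, the orders of the nonzero elements of $M(\br,t)$ lie in one coset of $\Z$. So for small $\epsilon$ we have $S(\br,t)=\eta^{2\epsilon}M(\br_\epsilon,t)$, and $\nu^0(\br,t)=\nu(\br_\epsilon,t)$ by Lemma \ref{lemm:count}. The weight drops by $\epsilon$, while each $\rho_p$ changes by at most $\frac{p-1}{p+1}\epsilon$. Hence $k-\epsilon<\kappa(\br_\epsilon,t)$, and (a) applies.

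(c) The pair $(-\br,1-t)$ has weight $2-k$, and $\rho_p(-\br,1-t)=\rho_p(\br,t)$. Apply (b) to this pair and use Lemma \ref{lemm:dual}.
\end{proof}

\begin{rema}
The hypotheses of \cite[Theorem 4.2]{Zhu24} imply $\deg D>2g_N-2$. Then $S(-\br,1-t)=0$, so the formula in (c) also holds under those hypotheses and reduces to Zhu's. In our range the extra term cannot be omitted: it equals $1$ whenever $t=1$ and $\eta^{-\br}$ is a cusp form of weight at most $\kappa_N$.
\end{rema}

\section{Application: almost all multiplier systems in each weight other than $1$}
Fix $N$, $k$ and $t$. The coordinates $r_n$ with $n>1$ can be chosen freely, and they determine $r_1$. The multiplier system $\chi_\br$ and the threshold $\kappa(\br,t)$ depend only on these coordinates modulo $24$. For an integer $B\geq1$, let them range over $B^{-1}\Z/24\Z$. Let $\pi_B(N,k,t)$ be the proportion of choices to which neither (a) nor (c) of Theorem \ref{thm:main} applies.

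\begin{coro}\label{coro:generic}
Let $k\in(0,2)$ be rational with $k\neq1$, and put $w=\min(k,2-k)$. Then
\[
\limsup_{B\to\infty}\pi_B(N,k,t)\leq\prod_{p\parallel N}\min\left(1,\frac{p+1}{p-1}\,w\right).
\]
The right-hand side tends to $0$ along a set of levels of natural density $1$.
\end{coro}
\begin{proof}
If neither part applies, then $\|k/2-\beta_p\|\leq\frac{p+1}{2(p-1)}w$ for all $p\parallel N$. The coordinate $r_p$ occurs in $\beta_p$ and in no other $\beta_{p'}$. So the classes $\beta_p\bmod1$ are independent and uniformly distributed on $(2B)^{-1}\Z/\Z$, which gives the bound. Since $w<1$, the product tends to $0$ as the number of primes $p\parallel N$ tends to infinity. That number tends to infinity along a set of density $1$.
\end{proof}

\section{Optimality of the ranges}
\begin{prop}
Let $N=31$, $t=2$ and $(r_1,r_{31})=(k-8,k)$, where $k\in\Q$. Then $\nu(\br,2)=\nu^0(\br,2)=0$, but $M(\br,2)\neq0$ for $k\geq1/4$ and $S(\br,2)\neq0$ for $k>1/4$. Thus the formula in \eqref{eq:low} fails for $(\br,2)$ in every weight $k\geq1/4$, and the formula in \eqref{eq:high} fails for $(-\br,-1)$ in every weight $2-k<7/4$.
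\end{prop}
\begin{proof}
If $s_1+s_{31}=8$, then $s_1+31s_{31}\equiv2\pmod3$. So \eqref{eq:newman} has no solution.

The two quadratic forms below have discriminant $-31$ and lie in the same genus. Hence
\[
\vartheta=\frac12\sum_{x,y\in\Z}\bigl(q^{x^2+xy+8y^2}-q^{2x^2+xy+4y^2}\bigr)=q-q^2+\cdots
\]
is a cusp form of weight $1$ and character $\bigl(\frac{-31}{\cdot}\bigr)$ on $\Gamma_0(31)$. Its order at each cusp is at least $1$. The eta-quotient $\eta(\tau)^7/\eta(31\tau)$ has weight $3$ and the same character, so $g=\vartheta\,\eta(\tau)^7/\eta(31\tau)$ has weight $4$ and trivial character. Now
\[
\eta^\br g=\vartheta\cdot\bigl(\eta(\tau)\eta(31\tau)\bigr)^{k-1}
\]
has order at least $1+\frac43(k-1)=\frac{4k-1}3$ at both cusps. The assertion about \eqref{eq:high} follows from Lemma \ref{lemm:dual}.
\end{proof}

The function $\vartheta(3\tau)/(\eta(3\tau)\eta(93\tau))$ behind this example is known from monstrous moonshine \cite{CN79}.

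\begin{prop}
At level $49$ there is a vector $\br$ such that $M(\br,2)$ has weight $1/7$ and is nonzero, while $\nu(\br,2)=0$.
\end{prop}
\begin{proof}
Here $m=56$, and there are two elliptic points $P,P'$ of period $3$. We have $\dv E_4=\frac13(P+P')+Q$, where $Q$ is an integral divisor defined over $\Q$. The curve $X_0(49)$ has genus $1$, and its only rational points are the cusps $0$ and $\infty$ \cite{Lig75}. So there is $F\in\Q(X_0(49))$ such that $\dv F+Q$ is supported on these two cusps.

Choose $\br$ so that $f=\eta^\br E_4F$ has order $0$ at all cusps. Then $f\in M(\br,2)$ and $\dv f=\frac13(P+P')$. The weight is $\frac23\cdot\frac{12}{56}=\frac17$. Every weakly holomorphic form of weight $4$ vanishes at $P$, so $M(\br,2)$ contains no eta-quotient.
\end{proof}

\begin{rema}
Since $\eta(3\tau)^8$ has weight $4$ and trivial character on $\Gamma_0(9)$, the substitution $\tau\mapsto3\tau$ turns these examples into forms with $t=0$ that have zeros in $\uhp$. Their levels are $279$ and $441$.
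\end{rema}

\section{Miscellaneous observations and open questions}
\textbf{The best uniform constant.} The largest constant that can replace $\kappa_N$ for all $N$ lies between $1/34$ and $1/7$. For odd $N$ it lies between $1/13$ and $1/7$. We do not know either value. We also have no formula for $\kappa(\br,t)\leq k<2-\kappa(\br,t)$, a range that always contains the case $k=1$.

\textbf{Large prime levels.} Let $p\equiv47\pmod{48}$ be prime. Then $h=\eta(\tau)\eta(p\tau)$ is a cusp form of weight $1$ with a Dirichlet character, and its order at both cusps is the even number $n=(p+1)/24$. The form $T_2h=q^{n/2}+\cdots$ has order at least $n/2$ at both cusps. So $h^{1/2}$ and $(T_2h)/h^{1/2}$ are independent forms of weight $1/2$ with the same multiplier system, and \eqref{eq:low} fails at $k=1/2$ for infinitely many primes. Does \eqref{eq:low} hold for each fixed $k<1/2$ at all sufficiently large prime levels?

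\end{document}
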